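# The Best and the Worst Data: The Limits of Price Discrimination under Residual Uncertainty

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how much a monopolist's data can help or harm welfare when only aggregate demand is known and all segments satisfy the classical regularity assumptions. We characterize the entire set of attainable pairs of consumer surplus and profit, under concave revenue and under any tighter upper bound on demand curvature. The characterization reduces the search over all segmentations to a minimization over two numbers. With concave revenue the set has a closed form, and it contains the consumer-optimal outcome of the unrestricted model. Under tighter bounds that satisfy a standard ratio condition, we construct the best and the worst segmentations. We also give a necessary and sufficient test, stated in terms of aggregate demand, for data never to raise welfare.

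## 1 Introduction

A regulator deciding whether a firm may personalize prices can often estimate the demand curve of the whole market. She can rarely estimate the demand curves of the groups that the firm will distinguish, because those groups depend on data she does not see. What can she conclude about welfare?

The literature offers two answers. Bergemann, Brooks and Morris (2015, henceforth BBM) need only aggregate demand, and they find every attainable division of surplus. But their segments are unrestricted, and almost anything can happen. The classical tradition that begins with Pigou (1920) and Robinson (1933) assumes that all segments are served and have concave revenue. It obtains sharper conclusions, but it needs to know how the segments' demand curves compare.

Farboodi, Haghpanah and Shourideh (2025, henceforth FHS) connect the two approaches by studying all information structures over a known family of classical demand curves. They show that information has a monotone effect on welfare only if two curves span the family. For other families they ask how good or bad information can be, and which information is best and worst. Their answer consists of bounds on marginal effects and of locally optimal directions.

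We give exact, global answers to these two questions for a regulator who does not know the family. She knows aggregate demand, a range that contains all prices, and a restriction on the shape of segment demand. The leading restrictions are concave revenue, concave demand, and a bound on curvature. Such restrictions leave the seller with residual uncertainty, because they limit how quickly the density of values in a segment can fall.

**First result.** Theorem 1 characterizes the attainable set. Each restriction is described by an elastic and an inelastic benchmark demand curve. An admissible segment is a lower envelope of nonnegative combinations of the two, whereas the spanning condition of FHS allows a single combination. This relaxation is enough to cover every demand curve with concave revenue, and yet the problem still reduces to the two benchmarks. For any welfare weights, maximal welfare is the value of a minimization over the lines that lie above the two-benchmark value function.

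For concave revenue, Theorem 2 gives the set in closed form. It has one side in common with BBM's triangle, up to a cap on profit. In particular, concave revenue and the absence of exclusion do not prevent data from delivering efficient trade and giving all of the gain to consumers. What they rule out is the outcomes that are worst for consumers.

**Second result.** Theorem 3 constructs the best and the worst data under a tighter curvature bound. The best data causes no misallocation: it reproduces the allocation of a lower uniform price. The worst data is the same for consumer surplus and for total surplus. Both are determined by the *curvature gap*, the distance between the bound and the curvature of aggregate demand.

This yields an exact test for when price discrimination cannot help. Suppose, for instance, that all segments have concave demand. Then no segmentation raises total surplus if and only if aggregate demand is linear *above* the uniform price. No segmentation raises consumer surplus if and only if it is linear between the uniform price and one and a half times that price, within the price range. The shape of demand below the uniform price is irrelevant.

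We do not solve the design problem for an arbitrary fixed family of types. Our set is the union over all admissible families, so it is an outer bound for each one and is sharp when the family is unknown.

Section 2 presents the model. Section 3 characterizes the attainable set, Section 4 identifies the best and the worst data, and Section 5 concludes. Proofs are in the appendix.

### 1.1 Related Literature

The closest papers are FHS and BBM. From FHS we take the two-curve value function and the use of duality. The function $\chi$ in Section 4 is the expression in their Corollary 3. Among related extensions of BBM, Cummings et al. (2020) study noisy signals and Deng et al. (2026) study uncertain costs, both algorithmically. Thereze and Vaidya (2026) bound changes in consumer surplus from observed prices and quantities, without restricting the shape of demand. Kang and Vasserman (2025) use shape restrictions to bound the welfare effects of price changes.

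In the classical literature, Schmalensee (1981), Varian (1985), Cowan (2007) and Aguirre, Cowan and Vickers (2010) give conditions that sign the effect of a given segmentation. Malueg (1993) bounds its size. Bergemann, Castro and Weintraub (2022) show that discrimination at most doubles profit when revenues are concave on a common support. Their proof bounds each revenue curve from below by a triangle, and these triangles are a special case of our types. We are not aware of an earlier characterization of the attainable set under the classical assumptions.

Methodologically, we use concavification (Kamenica and Gentzkow 2011) and duality for persuasion problems with a first-order condition (Kolotilin 2018; Kolotilin, Corrao and Wolitzky 2025). With concave revenue, the seller's price is a weighted quantile of our types. The pairing of low and high types then parallels Yang and Zentefis (2024) and Kolotilin and Wolitzky (2024). The step specific to this paper is the reduction of the dual from two functions to two numbers.

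## 2 Model

A monopolist has zero marginal cost. Prices lie in $I=[a,b]$, where $0<a<b<\infty$. For a demand curve $D$ on $I$, write
$$R(p)=pD(p),\qquad CS(p)=\int_p^bD,\qquad TS(p)=CS(p)+R(p).$$
Surplus from values in excess of $b$ is the same under every segmentation, so we omit it. Welfare is $V=\alpha\, CS+\beta R$, with arbitrary real weights $\alpha,\beta$. Subscripts and superscripts carry over from $D$ to these functions.

Two benchmark curves describe the shape restriction.

**Assumption 1.** The curves $D_L,D_H:I\to\mathbb R_+$ are nonincreasing and twice continuously differentiable. Their revenues are concave, with $R_L'<0$ on $(a,b]$ and $R_H'>0$ on $[a,b)$. The elasticity $-pD_H'/D_H$ is nondecreasing.

It follows that $D_H>0$ on $I$, that $D_L>0$ on $[a,b)$, and that $t=D_L/D_H$ has a strictly negative derivative.

**Definition 1.** A demand curve $D$ is *admissible* if $D=D_H\,\varphi(D_L/D_H)$ for some concave Lipschitz function $\varphi:\mathbb R_+\to\mathbb R_+$.

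An admissible curve is a lower envelope of nonnegative combinations of $D_L$ and $D_H$. It is therefore nonincreasing and has concave revenue.

**Example 1 (Concave revenue).** Let $D_H=1$ and $D_L=1/p-1/b$. The function $p\,\varphi(1/p-1/b)$ is concave exactly when $\varphi$ is. So the admissible curves are all the nonnegative, nonincreasing Lipschitz curves with concave revenue.

**Example 2 (Bounded curvature).** Fix a continuous function $\kappa\le2$. Let $g>0$ solve $-pg'/g=\kappa$, and set $D_H=1$ and $D_L=G$, where $G(p)=\int_p^bg$. A smooth demand curve is admissible exactly when $-D'/g$ is nondecreasing, that is, when its curvature $-pD''/D'$ is at most $\kappa$. Concave demand is $\kappa=0$, and Example 1 is $\kappa=2$. When $\kappa<2$, no segment is priced below the monopoly price of $G$. We take $a$ to be at least that price, so that Assumption 1 holds.

**Example 3 (Two arbitrary curves).** For general benchmarks, an affine $\varphi$ gives the spanning condition of FHS. A nonconstant $D_H$ also places a lower bound on every segment's elasticity.

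**Assumption 2.** Aggregate demand $D_0$ is admissible and twice continuously differentiable, and $R_0'(a)>0>R_0'(b)$.

We write $f=-D_0'$ and let $p^*$ be a uniform monopoly price.

**Definition 2.** A *segmentation* is a measurable family of admissible curves $D_s$ and prices $p_s\in\arg\max_IR_s$, indexed by a finite measure space, such that
$$\int D_s\,d\sigma(s)=D_0\qquad\text{and}\qquad R_s'(a+)\ge0\ge R_s'(b-)\ \text{ for all } s.$$
Its *outcome* is $(CS,\Pi)=\int(CS_s(p_s),R_s(p_s))\,d\sigma(s)$. The set of all outcomes is $\mathcal S$.

The inequalities say that $I$ contains the prices the seller wants to charge and does not constrain her.

Prices can also be made optimal outside $I$. Suppose that $R_0$ lies below its tangent at $a$ to the left of $I$, and below $R_0(b)$ to the right. Allocate the consumers with values below $a$ in proportion to $-D_s'(a+)$, and those with values above $b$ in proportion to $D_s(b)$. Every $R_s$ then inherits both properties.

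Consider a family of types as in FHS, with concave revenues on an interval $I$ that contains all their monopoly prices. If its aggregate satisfies Assumption 2, then every information structure over the family is a segmentation in Example 1. The next result gives the converse up to closure. It also shows that nothing depends on kinks or on tie-breaking.

**Proposition 1.** *In Example 1, suppose that $D_0'<0$ and $R_0''<0$ on $I$. Then every point of $\mathcal S$ is a limit of outcomes of finite segmentations whose segments are continuously differentiable and strictly decreasing, with strictly concave revenue.*

## 3 The Attainable Set: Characterization and Implications

Although the seller's types are unknown, there is a finest family of them. For $k\in(a,b)$, define *type $k$* by
$$D^k(p)=\min\{D_H(k)D_L(p),\ D_L(k)D_H(p)\}.$$
At prices above $k$, it consists of $D_H(k)$ units of the elastic curve $D_L$. At prices below $k$, it consists of $D_L(k)$ units of the inelastic curve $D_H$. Its monopoly price is $k$. We also set $D^a=D_L$ and $D^b=D_H$.

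**Lemma 1.** *A curve is admissible if and only if it equals $\int D^k\,d\nu(k)$ for a finite measure $\nu\ge0$ on $I$. This measure is unique, and $\int\nu_s\,d\sigma=\nu_0$ in every segmentation. The aggregate measure $\nu_0$ consists of masses $n_L$ at $a$ and $n_H$ at $b$, and a continuous density $m$ on $(a,b)$.*

Every segmentation is thus an information structure over these types, with a prior that is read off aggregate demand.

The characterization uses the market that contains only the two benchmarks. Price $p$ is optimal in it when the share of $D_H$ is
$$\mu(p)=\frac{-R_L'(p)}{R_H'(p)-R_L'(p)},$$
and welfare is then $W(p)=(1-\mu(p))V_L(p)+\mu(p)V_H(p)$. Let $\mathcal C$ be the set of lines above this value function:
$$\mathcal C=\{(c_L,c_H)\in\mathbb R^2:\ (1-\mu)c_L+\mu c_H\ge W\text{ on }I\}.$$
For $(c_L,c_H)\in\mathcal C$ and $k\in(a,b)$, define
$$\Lambda(k)=\sup_{k\le p<b}\frac{W(p)-\mu(p)c_H}{1-\mu(p)},\qquad \Omega(k)=\sup_{a<p\le k}\frac{W(p)-(1-\mu(p))c_L}{\mu(p)}.$$
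Let $\Lambda^*(k)=c_L$ if $\alpha\le0$ and $V_L'(k)>0$, and $\Lambda^*(k)=\Lambda(k)$ otherwise. Let $\Omega^*(k)=c_H$ if $\alpha>0$ and $V_H'(k)<0$, and $\Omega^*(k)=\Omega(k)$ otherwise. Finally, let
$$\Delta(k)=\max\big\{0,\ D_H(k)[\Lambda^*(k)-V_L(k)],\ D_L(k)[\Omega^*(k)-V_H(k)]\big\}.$$

**Theorem 1 (Limits of price discrimination).** *The set $\mathcal S$ is nonempty, compact and convex. For all $(\alpha,\beta)\in\mathbb R^2$,*
$$\max_{(CS,\Pi)\in\mathcal S}\{\alpha\,CS+\beta\,\Pi\}=\inf_{(c_L,c_H)\in\mathcal C}\Big\{n_Lc_L+n_Hc_H+\int_a^b\big[V^k(k)+\Delta(k)\big]m(k)\,dk\Big\}.\tag{1}$$

A compact convex set is determined by these maxima, so (1) describes $\mathcal S$ completely.

### 3.1 Interpretation: The Three Uses of a Type

The numbers $c_L$ and $c_H$ are shadow prices for a unit of elastic and a unit of inelastic demand. Type $k$ can be used in three ways, and $\Delta(k)$ selects the best.

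1. It can be revealed and charged $k$, which yields $V^k(k)$.
2. It can supply elastic demand to a segment priced at or above $k$. After paying for the inelastic demand that supports this price, each unit is worth $\Lambda(k)$.
3. It can supply inelastic demand to a segment priced at or below $k$. Each unit is then worth $\Omega(k)$.

The starred versions allow some types to supply their demand directly at the shadow price.

If $m=0$, the two benchmarks span all segments, and (1) is the concavification of $W$ as a function of $\mu$. This is the spanning case of FHS. The integral in (1) accounts for every departure from it.

### 3.2 Proof Sketch

The proof has three steps. We first replace segmentations by *assignments*, which specify which types supply which kind of demand and how much demand faces each price. The seller's incentives become two stochastic dominance constraints.

We then dualize. The multipliers are a nonincreasing function $\lambda$, which values elastic demand, and a nondecreasing function $\omega$, which values inelastic demand.

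Finally, we show that any such pair of functions can be improved, type by type, to one generated by two numbers. The reason is that the seller is indifferent to a small price change, so its welfare effect on a segment always has the sign of $-\alpha$.

### 3.3 Concave Revenue and Connections to the Classical and Modern Literature

With concave revenue as the only restriction, the set has a closed form. For $\theta\in[0,R_0'(a)]$, let
$$e_\theta(p)=\min\Big\{\big(\theta-R_0'(p)\big)^+,\ \frac{p^2f(p)}{b},\ -R_0'(b)\Big\}.$$

**Theorem 2 (Concave revenue).** *In Example 1, $(CS,\Pi)\in\mathcal S$ if and only if, for some $\theta\in[0,R_0'(a)]$,*
$$\Pi=R_0(b)+\int_a^be_\theta(p)\,dp\qquad\text{and}\qquad\int_a^b\Big(\frac bp-1\Big)e_\theta(p)\,dp\ \le\ CS\ \le\ TS_0(a)-\Pi .$$
*The value $\theta=0$ gives the uniform monopoly profit.*

At every attainable profit level, some segmentation serves all consumers whose value is at least $a$. At $\theta=0$ this is BBM's consumer-optimal outcome, restricted to the price range. By Proposition 1, it can be approached with smooth, strictly concave segments, all of which are served at the uniform price. The high-priced segments simply contain very few low-value consumers.

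The classical assumptions do bind on the other sides of the set. They guarantee consumers the lower bound in the theorem, and they cap profit. Suppose that $D_0$ is defined on $[0,b]$, with $D_0(b)=0$. As $a\to0$, the cap converges to $\frac2b\int_0^bR_0$. This is the area bound in Bergemann, Castro and Weintraub (2022), which is therefore exact for every such aggregate demand curve.

## 4 The Best and the Worst Data

We now consider Example 2 with $\kappa<2$. Define
$$\gamma=pg-G,\qquad\rho=\frac1{2-\kappa},\qquad\Gamma=pf'+\kappa f .$$
Here $-\gamma$ is the marginal revenue of the benchmark, and $\rho$ is the largest pass-through rate that the curvature bound allows. The *curvature gap* $\Gamma\ge0$ equals $f$ times the difference between $\kappa$ and the curvature of $D_0$.

We assume that $p\rho(p)$ is nondecreasing. This is the increasing ratio condition of Aguirre, Cowan and Vickers (2010), imposed on the benchmark only. It holds for every constant $\kappa<2$.

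Take $\alpha\in[\frac12,1]$ and $\beta=1-\alpha$, so that the objective ranges from total surplus to consumer surplus. Let $\chi(p)=(2\alpha-1)p+\alpha p\rho(p)$. Call a pair $q\le\tau$ in $I$ *balanced* if
$$R_0'(q)=\int_q^\tau\Gamma(k)\,dk .$$

**Theorem 3 (Best and worst data).** *Under these assumptions:*

*(i) Maximal welfare is*
$$\max_{(q,\tau)\ \mathrm{balanced}}\Big\{V_0(q)-(2\alpha-1)\int_q^\tau(k-q)\Gamma(k)\,dk\Big\}.$$
*In an optimal segmentation, each type $k<\tau$ pays $\max\{k,q\}$, and the types above $\tau$ are spread over these segments. For $\alpha>\frac12$, an optimal pair is obtained by solving $\chi(q)=\theta=(2\alpha-1)\tau$, truncating $q$ and $\tau$ to $I$, and choosing $\theta$ so that the pair is balanced.*

*(ii) A single segmentation minimizes welfare for all $\alpha\in[\frac12,1]$. Suppose that some $s\in I$ solves*
$$\int_s^b\frac{\Gamma(k)}{\gamma(k)}\,dk=-\frac{R_0'(b)}{\gamma(b)}.\tag{2}$$
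*Then each type $k>s$ pays $k$, the types below $s$ are spread over these segments, and minimal welfare is*
$$\beta R_0(b)+\int_s^b V_L(k)\,\frac{\Gamma(k)}{\gamma(k)}\,dk.$$
*If (2) has no solution, each type $k$ above a cutoff pays $k$, the types between $a$ and the cutoff pay $a$, and type $a$ is spread over all these segments. When the cutoff is $b$, type $b$ may be split between prices $a$ and $b$.*

Under the best data, a consumer buys exactly when her value is at least $q$, although prices vary across segments. The integral in (i) is the additional profit that the seller must receive to implement this allocation. In particular, the highest total surplus is that of the lowest balanced price $q$.

### 4.1 When Data Cannot Help

Let $\tau^*=\min\{b,\ p^*[1+\alpha\rho(p^*)/(2\alpha-1)]\}$, with $\tau^*=b$ when $\alpha=\frac12$.

**Corollary 1.** *Under the assumptions of Theorem 3, no segmentation yields higher welfare than uniform pricing if and only if $\Gamma=0$ on $[p^*,\tau^*]$.*

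Setting $\kappa=0$ gives the statements about concave demand in the introduction. The case $\Gamma=0$ on all of $I$ contains the classical results for linear demands (Pigou 1920; Robinson 1933) and for shifted demands (Cowan 2007). The corollary shows which part of those hypotheses is needed, and that this part is necessary.

### 4.2 An Example

Let $D_0=1-p$ and $b=1$. The table gives the exact ranges, rounded to three decimals.

| Restriction on segments | Consumer surplus | Total surplus |
|---|---|---|
| Concave demand ($\kappa=0$) | $0.125$ | $0.375$ |
| Curvature at most one ($\kappa=1$) | $[0.086,\ 0.165]$ | $[0.343,\ 0.432]$ |
| Concave revenue ($\kappa=2$) | $[0.057,\ 0.250]$ | $[0.307,\ 0.500]$ |
| None (BBM) | $[0,\ 0.250]$ | $[0.250,\ 0.500]$ |

In the first row, all segments are proportional to $D_0$, so the outcome is that of uniform pricing. The second row applies Theorem 3 with $a=1/e$ and $\Gamma=1$. It has $q=1/e$, $\tau=1-1/e$ and $s\approx0.449$. The third row applies Theorem 2 as $a\to0$, and its lowest consumer surplus is $\frac34-\ln2$.

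## 5 Conclusions

Aggregate demand and a classical shape restriction determine a set of possible welfare outcomes, and we have computed that set exactly. Concave revenue alone limits how much harm data can do, but leaves the consumer-optimal outcome attainable. Under a tighter curvature bound, the scope for data to help is governed by the curvature gap above the uniform price. If the seller's existing segments are known and satisfy Assumption 2, the results apply within each of them. Shape restrictions that allow nonconcave revenue are not covered, because the seller's nonlocal deviations then matter.

# Appendix

## A Proofs

We write $|X|$ for the mass of a measure and $\delta_p$ for a unit mass at $p$. The relation $X\preceq Z$ means that $|X|=|Z|$ and $X[a,p]\ge Z[a,p]$ for all $p$. Equivalently, $\int\lambda\,dX\ge\int\lambda\,dZ$ for all continuous nonincreasing $\lambda$, and then the same holds for all bounded nonincreasing $\lambda$.

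The function $\mu$ is continuously differentiable and nondecreasing, with values in $(0,1)$ on $(a,b)$. We put $\gamma=\mu/(1-\mu)=-R_L'/R_H'$ wherever it is finite. This agrees with the notation of Section 4.

### A.1 Proof of Lemma 1

On $[t(b),t(a)]$, a concave Lipschitz $\varphi$ has the unique representation
$$\varphi(u)=n_H+n_Lu+\int\min\{u,u'\}\,d\psi(u').$$
Here $\psi=-\varphi''$ is a finite measure on the open interval, $n_L=\varphi'(t(a)-)$, and $n_H=\varphi(t(b))-t(b)\varphi'(t(b)+)$. Both constants are nonnegative because $\varphi$ is concave and nonnegative on $\mathbb R_+$. Conversely, any such expression defines an admissible curve.

Since $D_H(p)\min\{t(p),t(k)\}=D^k(p)/D_H(k)$, the change of variables $u'=t(k)$ gives $\nu$.

The objects $n_L,n_H,\psi$ are determined linearly and measurably by $\varphi$ and its one-sided derivatives. By monotone convergence of difference quotients, these derivatives commute with integration over segments. Hence $\int\nu_s\,d\sigma=\nu_0$. For $D_0$, the function $\varphi$ is twice continuously differentiable on $[t(b),t(a)]$, which gives the density $m$. ∎

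For later use, let $x(p)=n_L+\int_a^pD_Hm$ and $y(p)=n_H+\int_p^bD_Lm$. Then
$$D_0=xD_L+yD_H,\qquad D_0'=xD_L'+yD_H',\qquad R_0'=xR_L'+yR_H'.$$

### A.2 Proof of Theorem 1

#### Step 1: From segmentations to assignments

Given a measurable $\eta:(a,b)\to[0,1]$, define the supplies of elastic and inelastic demand by
$$X=n_L\delta_a+(1-\eta)D_Hm\,dk,\qquad Y=\eta D_Lm\,dk+n_H\delta_b .$$
An *assignment* is a pair $(P,\eta)$, with $P\ge0$ a finite measure on $I$, such that
$$X\preceq(1-\mu)P\qquad\text{and}\qquad\mu P\preceq Y.\tag{3}$$
Its welfare is
$$V(P,\eta)=\int W\,dP+\int_a^b\eta\,(D_HV_L-D_LV_H)\,m\,dk.\tag{4}$$
This is linear in $(\alpha,\beta)$, so it defines an outcome.

**Lemma 2.** *The set $\mathcal S$ is the set of outcomes of assignments.*

*Proof.* For $k\in(a,b)$, the definition of $D^k$ gives
$$V^k(p)=\begin{cases}D_H(k)V_L(p),&p\ge k,\\ D_L(k)V_H(p)+D_H(k)V_L(k)-D_L(k)V_H(k),&p\le k.\end{cases}\tag{5}$$

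Take a segmentation. In segment $s$, label type $a$ and the types below $p_s$ as elastic. Label type $b$ and the types above $p_s$ as inelastic. Let $X_s$ and $Y_s$ be the resulting supplies, in units of $D_L$ and $D_H$.

If $p_s$ is interior, there may be an atom of types at $p_s$. Labeling it elastic makes $|X_s|R_L'(p_s)+|Y_s|R_H'(p_s)$ equal to $R_s'(p_s+)\le0$. Labeling it inelastic makes this expression equal to $R_s'(p_s-)\ge0$. Split the atom in the proportion that gives
$$|X_s|R_L'(p_s)+|Y_s|R_H'(p_s)=0 .$$
If $p_s$ is an endpoint, the same equality follows from optimality and Definition 2. Thus $(|X_s|,|Y_s|)=w_s\,(1-\mu(p_s),\mu(p_s))$, where $w_s=|X_s|+|Y_s|$.

Let $P$ be the image of $w_s\,d\sigma$ under $s\mapsto p_s$. Let $\eta(k)$ be the overall fraction of type $k$ that is labeled inelastic, which exists by Lemma 1. Since $X_s$ lies weakly below $p_s$ and $Y_s$ weakly above it, (3) holds. By (5), welfare equals (4).

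Conversely, take an assignment. Use the quantile couplings of the two pairs of measures in (3), and condition on the price. This gives probability kernels $\xi_p$ on $[a,p]$ and $\upsilon_p$ on $[p,b]$ such that
$$\int(1-\mu)\xi_p\,dP=X,\qquad\int\mu\,\upsilon_p\,dP=Y.$$
Let segment $p$ have the type measure
$$\nu_p=(1-\mu(p))\,\frac{\xi_p}{D_H}+\mu(p)\,\frac{\upsilon_p}{D_L},$$
where the divisors are replaced by $1$ at the endpoints. For $P$-almost every $p$, the first term has no mass at $b$ and the second has none at $a$. Also $\int\nu_p\,dP=\nu_0$, so $\nu_p$ is finite almost everywhere.

The revenue of this segment is at most $(1-\mu(p))R_L+\mu(p)R_H$ at all prices, with equality at $p$. This bound is maximized at $p$, so $p$ is optimal. If $p$ is interior, the inequalities in Definition 2 follow from concavity. If $p$ is an endpoint, marginal revenue there is $(1-\mu)R_L'+\mu R_H'=0$, and they follow again. By (5), welfare equals (4). ∎

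Let $N=n_L+n_H+\int\max\{D_L,D_H\}m$, and let $\mathcal K$ be the set of all pairs $(P,\eta)$ with $|P|\le N$. It contains all assignments, and it is convex and compact in the product of the weak* topologies. The constraints (3) are closed and convex, and (4) is continuous and affine. So $\mathcal S$ is compact and convex. It contains the outcome of uniform pricing.

#### Step 2: Duality

A *dual pair* consists of bounded functions on $I$, with $\lambda$ nonincreasing and $\omega$ nondecreasing, such that $(1-\mu)\lambda+\mu\omega\ge W$. Define
$$J(k)=\max\{D_H(k)[\lambda(k)-V_L(k)],\ D_L(k)[\omega(k)-V_H(k)]\},$$
$$\Phi(\lambda,\omega)=n_L\lambda(a)+n_H\omega(b)+\int_a^b[V^k(k)+J(k)]\,m(k)\,dk .$$
The constraint on a dual pair implies $J\ge0$ on $(a,b)$.

Consider the Lagrangian
$$\mathcal L=V(P,\eta)+\Big[\int\lambda\,dX-\int\lambda(1-\mu)\,dP\Big]+\Big[\int\omega\,dY-\int\omega\mu\,dP\Big].$$
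Rearranging gives
$$\begin{aligned}\mathcal L={}&\int[W-(1-\mu)\lambda-\mu\omega]\,dP+n_L\lambda(a)+n_H\omega(b)\\&+\int\big[V^k(k)+(1-\eta)D_H(\lambda-V_L)+\eta D_L(\omega-V_H)\big]m\,dk .\end{aligned}$$
For an assignment, the two brackets in the definition of $\mathcal L$ are nonnegative. So $V(P,\eta)\le\Phi(\lambda,\omega)$ for every dual pair. Equality holds, and the assignment is optimal, under three conditions:

- **(C1)** The dual constraint binds $P$-almost everywhere.
- **(C2)** Both brackets vanish.
- **(C3)** For almost every $k$, $\eta(k)$ selects a largest term in $J(k)$.

We next use a special case of Sion's (1958) theorem. If a function on a product of two convex sets is continuous and affine in each argument, and the first set is compact, then its max-inf equals its inf-max.

Apply this to $\mathcal L$, with $(P,\eta)\in\mathcal K$ and with $\lambda,\omega$ continuous and monotone. The inner infimum is $V(P,\eta)$ for an assignment and $-\infty$ otherwise. The inner maximum is $\Phi(\lambda,\omega)+Nd$, where $d=\max_I[W-(1-\mu)\lambda-\mu\omega]^+$. Adding $d$ to both functions produces a dual pair and raises $\Phi$ by at most $Nd$. Therefore
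$$\max V(P,\eta)=\inf\{\Phi(\lambda,\omega):\ (\lambda,\omega)\text{ is a continuous dual pair}\}.\tag{6}$$

#### Step 3: From two functions to two numbers

Let $\Psi(c_L,c_H)$ be the expression in braces on the right of (1). We first treat $\alpha\le0$, for which $\Omega^*=\Omega$. We use two facts.

- **(F1)** $(1-\mu)V_L'+\mu V_H'=-\alpha[(1-\mu)D_L+\mu D_H]\ge0$.
- **(F2)** The set of $k\in(a,b)$ with $V_L'(k)>0$ is an interval $(a,k_0)$, possibly empty. If $k_0<b$, then $V_H$ is nondecreasing on $I$.

To verify (F2), recall that $V_i'=-\alpha D_i+\beta R_i'$. If $\beta<0$, then $k_0=b$. If $\beta\ge0$, then $V_H'\ge0$. In that case $V_L'/D_L$ is also nonincreasing, because $R_L'$ is nonpositive and nonincreasing and $D_L$ is positive and nonincreasing.

*The maximum is at most $\Psi$.* Fix $(c_L,c_H)\in\mathcal C$, so that $\Lambda\le c_L$ and $\Omega\le c_H$. On $(a,b)$, define
$$\lambda(k)=\begin{cases}c_L,&k<k_0,\\ \max\{\Lambda(k),\min\{c_L,V_L(k)\}\},&k\ge k_0,\end{cases}$$
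$$\omega(k)=\max\Big\{\Omega(k),\ \min\big\{c_H,\ \min_{q\ge k}V_H(q)\big\}\Big\}.$$
These functions are bounded and have the required monotonicity. Extend them to the endpoints by taking limits.

We check the dual constraint at $p\in(a,b)$. If $\lambda(p)=c_L$, it follows from $\omega\ge\Omega$. If $\omega(p)=c_H$, it follows from $\lambda\ge\Lambda$. Otherwise $k_0\le p<b$, and (F2) gives $\lambda(p)\ge V_L(p)$ and $\omega(p)\ge V_H(p)$, which again imply it. The constraint extends to the endpoints by continuity.

By construction, $J\le\Delta$, $\lambda(a)\le c_L$ and $\omega(b)\le c_H$. So $\max V\le\Phi(\lambda,\omega)\le\Psi(c_L,c_H)$.

*The infimum of $\Psi$ is at most the maximum.* For $w\in\mathbb R$ and $p\in(a,b)$, let
$$F_w(p)=V_L(p)+\gamma(p)[V_H(p)-w].$$
Then $\Omega(k)\le w$ if and only if $F_w\le c_L$ on $(a,k]$. Also $\Lambda(k)=\sup_{k\le p<b}F_{c_H}(p)$. We claim that
$$F_w(p)\le\max\{V_L(k),F_w(k)\}\qquad\text{for }a<p\le k<k_0.\tag{7}$$
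By (F1), $F_w'\ge\gamma'\,(V_H-w)$. Let $q$ be the first point of $[p,k]$ at which $V_H\le w$, and let $q=k$ if there is none. Then $F_w(p)\le F_w(q)$. Either $q=k$, or $F_w(q)\le V_L(q)\le V_L(k)$. This proves (7).

Now fix a continuous dual pair, so that $F_{\omega(p)}(p)\le\lambda(p)$ on $(a,b)$. The function $\lambda-V_L$ is nonincreasing on $[a,k_0]$. Choose $s\in[a,k_0]$ such that it is nonnegative on $[a,s)$ and nonpositive on $(s,k_0]$. Set
$$c_L=\lambda(s),\qquad c_H=\omega(b).$$

For $a<p\le k<s$, inequality (7) gives $F_{\omega(k)}(p)\le\lambda(k)$. Letting $k\uparrow s$ gives $F_{\omega(s)}(p)\le c_L$. For $p\ge s$, we have $F_{\omega(p)}(p)\le\lambda(p)\le c_L$. Since $F_w$ is nonincreasing in $w$, it follows that
$$\Omega(k)\le\omega(\max\{k,s\})\le c_H\qquad\text{for all }k\in(a,b).$$
Hence $(c_L,c_H)\in\mathcal C$. Moreover, $\Lambda\le\lambda$, because $c_H\ge\omega$ and $\lambda$ is nonincreasing.

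We now compare $\Delta(k)$ with $J(k)\ge0$.

- If $k<s$, then $\Lambda^*(k)=c_L\le\lambda(k)$. Taking $w=V_H(k)$ in (7) gives $F_w\le V_L(k)\le V_L(s)\le c_L$ on $(a,k]$. So $\Omega(k)\le V_H(k)$.
- If $s<k<k_0$, then $\Lambda^*(k)=c_L\le V_L(s)\le V_L(k)$, and $\Omega(k)\le\omega(k)$.
- If $k>k_0$, then $\Lambda^*(k)=\Lambda(k)\le\lambda(k)$, and $\Omega(k)\le\omega(k)$.

In each case $\Delta(k)\le J(k)$. Since $c_L\le\lambda(a)$, we obtain $\Psi(c_L,c_H)\le\Phi(\lambda,\omega)$. Together with (6), this proves (1) for $\alpha\le0$.

*The case $\alpha>0$.* Replace $p$ by $-p$ and $\mu$ by $1-\mu$, and exchange $L$ with $H$, $\lambda$ with $\omega$, and $\Lambda$ with $\Omega$. Apart from the common constant $\int V^k(k)m\,dk$, the two minimization problems keep their form, and (F1) holds again.

Fact (F2) becomes the following statement: $\{V_H'<0\}$ is an interval $(k_1,b)$, and if $k_1>a$, then $V_L$ is nonincreasing. If $\beta<0$, then $k_1=a$. If $\beta\ge0$, then $V_L'\le0$, and $V_H'/D_H$ is nonincreasing by the elasticity condition in Assumption 1. So the statement holds.

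The argument above used only (F1), (F2), the properties of $\mu$, and the nonnegativity of the weights. It therefore applies to this case as well. ∎

### A.3 Proof of Theorem 2

We first record formulas that hold throughout Example 2. There, $x=f/g$, $pg\,m=\Gamma$ and $G+\gamma=pg$. Write $Q=(1-\mu)P$, so that (3) reads $X\preceq Q$ and $\gamma Q\preceq Y$. Then
$$\Pi=\int p^2g(p)\,dQ,\qquad TS_0(a)-(CS+\Pi)=\int_a^bpg(p)\big(X[a,p]-Q[a,p]\big)\,dp.\tag{8}$$

The first formula is (4) with $(\alpha,\beta)=(0,1)$. For the second, take $(\alpha,\beta)=(1,1)$, so that $V_H=b$ and $V_L(p)=T(p):=\int_p^bug(u)\,du$. Because $|\gamma Q|=|Y|$, formula (4) equals $\int T\,dQ+\int\eta Tm+bn_H$. Also $TS_0(a)=n_LT(a)+\int Tm+bn_H$. The difference is $\int T\,dX-\int T\,dQ$, which gives (8).

In Example 1, $g=p^{-2}$, $\gamma=1/b$ and $m=-pR_0''$. The constraints are $X\preceq Q\preceq bY$. Let $e(p)=-\int_a^p\eta R_0''$. Direct calculation gives
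$$X[a,p]-bY[a,p]=p^2f(p)-be(p)\quad(p<b),\qquad|X|-b|Y|=-b\,[R_0'(b)+e(b)].$$
So a suitable $Q$ exists exactly when the Lipschitz function $e$ satisfies
$$e(a)=0,\qquad0\le e'\le-R_0'',\qquad e\le p^2f/b,\qquad e(b)=-R_0'(b).\tag{9}$$

By (8) and integration by parts,
$$\Pi=|X|=b^2f(b)-\int_a^b p\,e'(p)\,dp=R_0(b)+\int_a^be.$$
For a given $e$, the loss in (8) is zero at $Q=X$ and largest at $Q=bY$, and mixtures give every value in between. Since $TS_0(a)-\int_a^b pf=R_0(b)$, consumer surplus ranges exactly over
$$\Big[\int_a^b(b/p-1)\,e(p)\,dp,\ \ TS_0(a)-\Pi\Big].$$

Each $e_\theta$ satisfies (9). Indeed, the three functions that define it have slopes in $[0,-R_0'']$, and $bf(b)\ge-R_0'(b)$ gives the terminal condition.

Any $e$ that satisfies (9) has $(-R_0')^+\le e\le e_{R_0'(a)}$. Applying the first inequality to $e_0$ shows that $e_0=(-R_0')^+$, which gives $\Pi=R_0(p^*)$. By continuity in $\theta$, every such $e$ has $\int e=\int e_\theta$ for some $\theta$.

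The function $e+R_0'-\theta$ is nonincreasing. So there is $p_0\in I$ such that it is nonnegative to the left of $p_0$ and nonpositive to the right. On the left, $e\ge(\theta-R_0')^+\ge e_\theta$. On the right, $e$ is below all three functions that define $e_\theta$. Hence
$$\int_a^b(e-e_\theta)\Big(\frac1p-\frac1{p_0}\Big)dp\ge0 .$$
Thus $e_\theta$ gives the lowest consumer surplus at its profit level. ∎

### A.4 Proof of Theorem 3

Here $\gamma'=g/\rho>0$ and $V_H(p)=\alpha b-(2\alpha-1)p$. Also $V_L'+\gamma V_H'=-\alpha pg=-\alpha p\rho\gamma'$. The dual constraint is $\lambda+\gamma\omega\ge V_L+\gamma V_H$.

#### Statement (i)

For $q\le\tau$, let $\eta=\mathbf 1\{k>\tau\}$ and $Q=x(q)\delta_q+\mathbf 1_{(q,\tau)}m\,dk$. Then $X\preceq Q$, the measure $Q$ lies weakly below $\tau$, and $Y$ lies weakly above $\tau$. Moreover,
$$|Y|-|\gamma Q|=y(q)-\gamma(q)x(q)-\int_q^\tau(G+\gamma)m=R_0'(q)-\int_q^\tau\Gamma .$$
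So every balanced pair defines an assignment. By (8), its total surplus is $TS_0(q)$, and its profit is
$$q^2f(q)+\int_q^\tau k\Gamma(k)\,dk=R_0(q)+\int_q^\tau(k-q)\Gamma(k)\,dk.$$
Its welfare is therefore the expression in (i).

Let $\alpha>\frac12$, so that $\chi$ is strictly increasing. The truncated solutions $q(\theta)\le\tau(\theta)$ move continuously from $(a,a)$ to $(b,b)$ as $\theta$ rises. Since $R_0'(a)>0>R_0'(b)$, some $\theta$ gives a balanced pair.

For any such $\theta$, put $w=\alpha b-\theta$ and $F_w=V_L+\gamma(V_H-w)$. Then
$$V_H(p)-w=\theta-(2\alpha-1)p,\qquad F_w'=\gamma'\,(\theta-\chi).$$
So $F_w$ rises up to $q$ and falls afterwards. Hence $\omega=w$ and $\lambda(k)=F_w(\max\{k,q\})$ form a dual pair.

The constraint binds on $[q,b]$, which gives (C1). Condition (C2) holds because $\omega$ is constant and $\lambda$ is constant on $[a,q]$. For $k<\tau$ we have $V_H\ge w$ and $\lambda\ge F_w\ge V_L$. For $k>\tau$ we have $V_H\le w$ and $\lambda=F_w\le V_L$. This gives (C3), so the assignment is optimal.

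The set of balanced pairs is compact, so both sides of the formula in (i) are continuous in $\alpha$. The formula therefore extends to $\alpha=\frac12$.

#### Statement (ii)

We maximize $-V$. Write $U_i=-V_i$, and note that $U_L$ and $U_H$ are nondecreasing. For a constant $c$, define
$$E=U_H+\frac{U_L-c}{\gamma},\qquad M=\alpha p\rho\gamma-U_L+c .$$
Differentiation gives $E'=\gamma'M/\gamma^2$ and $dM=\gamma\,d\chi\ge0$. In all cases we take $\lambda=c$, so that the dual constraint is $\omega\ge E$ wherever $\gamma>0$.

For $s\in I$, let
$$Q_s=\mathbf 1_{(s,b)}\frac{Gm}{\gamma}\,dk+\frac{n_H}{\gamma(b)}\,\delta_b .$$
This is the elastic demand needed to hold each type $k>s$ at price $k$. Since $\gamma(b)x(b)-n_H=-R_0'(b)$,
$$|Q_s|-x(s)=\int_s^b\frac\Gamma\gamma+\frac{R_0'(b)}{\gamma(b)} .$$
The right side is negative at $s=b$. So either (2) has a solution, or $|Q_a|<n_L$.

*Case 1: $s$ solves (2).* Take $\eta=\mathbf 1\{k>s\}$ and $Q=Q_s$. Then $X\preceq Q$ and $\gamma Q=Y$, so this is an assignment. By (4), it has the stated welfare.

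Put $c=U_L(s)$. Then $M(s)\ge0$, so $E$ is nondecreasing on $(s,b]$, and $E\ge U_H$ there. Let $\omega=U_H$ on $[a,s]$ and $\omega=E$ on $(s,b]$. Since $c\ge U_L$ on $[a,s]$, this is a dual pair.

The constraint binds on $[s,b]$, which gives (C1). Condition (C2) follows from $\gamma Q=Y$ and the constancy of $\lambda$. Below $s$ we have $\lambda-U_L\ge0=\omega-U_H$. Above $s$ we have $\lambda-U_L\le0\le\omega-U_H$. This gives (C3).

*Case 2: $|Q_a|<n_L$ and $\gamma(a)=0$.* Take $\eta=1$ and $Q=Q_a+(n_L-|Q_a|)\delta_a$. Again $\gamma Q=Y$, and the dual pair of Case 1 with $s=a$ satisfies (C1)–(C3).

*Case 3: $|Q_a|<n_L$ and $\gamma(a)>0$.* Take $\eta=1$, so that $X=n_L\delta_a$. Starting from $Q_a$, move the types in $(a,s)$ to price $a$. That is, use
$$Q=Q_s+\frac{\int_a^sGm}{\gamma(a)}\,\delta_a .$$
Raise $s$ from $a$ to $b$, and then gradually move type $b$ to price $a$ in the same way. The mass of $Q$ changes continuously from $|Q_a|<n_L$ to $y(a)/\gamma(a)$, which exceeds $n_L$ because $R_0'(a)>0$. Stop when the mass equals $n_L$. This gives an assignment with a cutoff $s>a$.

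Choose $c$ so that $E(a)=E(s)$, which is possible because $\gamma(a)\ne\gamma(s)$. By Rolle's theorem, $M$ vanishes at some point of $(a,s)$. Since $M$ is nondecreasing, $E$ falls before that point and rises after it. So $\lambda=c$ and $\omega(p)=E(\max\{p,s\})$ form a dual pair.

The constraint binds at $a$ and on $[s,b]$, and $\omega$ is constant on $[a,s]$. This gives (C1) and (C2). Finally, $M(a)\le0$ implies $c\le U_L(a)$. Hence $\lambda-U_L\le0\le\omega-U_H$ everywhere, which gives (C3).

None of the three assignments depends on $\alpha$. ∎

### A.5 Proof of Corollary 1

We use the identities $-R_0''=\Gamma+f/\rho$ and $f(p^*)=D_0(p^*)/p^*>0$. In particular, $p^*$ is unique.

Suppose that $\Gamma=0$ on $[p^*,\tau^*]$. If $\alpha>\frac12$, then $\theta=\chi(p^*)$ gives the balanced pair $(p^*,\tau^*)$. This pair is optimal by the proof of Theorem 3(i), and its value is $V_0(p^*)$. If $\alpha=\frac12$, then every $q<p^*$ satisfies
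$$R_0'(q)=\int_q^{p^*}(\Gamma+f/\rho)>\int_q^b\Gamma .$$
So no balanced pair has $q<p^*$, and the maximum is again $V_0(p^*)$.

Conversely, suppose that $\tau_1=\inf\{k>p^*:\Gamma(k)>0\}$ is less than $\tau^*$. As $q\uparrow p^*$, there are balanced pairs $(q,\tau(q))$ with $\limsup\tau(q)\le\tau_1$. Their gain over uniform pricing is at least
$$\alpha D_0(p^*)(p^*-q)-(2\alpha-1)(\tau(q)-q)R_0'(q)+o(p^*-q).$$
If $\tau_1=p^*$, the middle term is $o(p^*-q)$, so the gain is eventually positive. If $\tau_1>p^*$, then $\Gamma(p^*)=0$, and the gain is at least
$$D_0(p^*)(p^*-q)\Big[\alpha-(2\alpha-1)\frac{\tau_1-p^*}{p^*\rho(p^*)}\Big]+o(p^*-q).$$
The bracket is positive because $\tau_1<\tau^*$. ∎

### A.6 Proof of Proposition 1

Fix a segmentation and $\varepsilon\in(0,1)$. Partition $I$ into finitely many intervals of length at most $\varepsilon$, and merge the segments whose prices lie in the same interval. By concavity, each merged segment $\nu_i$ has an optimal price $p_i$ in the closure of its interval. The functions $CS^k$ and $R^k$ have a common Lipschitz constant, so the outcome changes by $O(\varepsilon)$.

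Choose $p_i'\in(a,b)$ within $\varepsilon$ of $p_i$. The hypotheses give $x,y>0$ on $(a,b)$. So there are $u_i,v_i>0$ such that
$$u_i\,x(p_i')R_L'(p_i')+v_i\,y(p_i')R_H'(p_i')=0 .$$
Let $\nu_i'$ equal $u_i\nu_0$ on $[a,p_i']$ and $v_i\nu_0$ on $(p_i',b]$. Its revenue is maximized at $p_i'$.

Scale these measures down until the remainder $\nu'=\nu_0-\sum_i\nu_i'$ is at least $\nu_0/2$ and has positive marginal revenue at $a$ and negative marginal revenue at $b$. Now use the segments $(1-\varepsilon)\nu_i+\varepsilon\nu_i'$, together with $\varepsilon\nu'$.

None of these measures has an interior atom, so each demand curve is continuously differentiable. Each measure dominates a positive multiple of $\nu_0$, so each demand curve is strictly decreasing and has strictly concave revenue. The inequalities in Definition 2 are preserved under sums. The unique optimal price of segment $i$ lies between $p_i$ and $p_i'$, so the outcome again changes by $O(\varepsilon)$. ∎
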